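\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\la}{\mathfrak{u}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\st}{\mathfrak{t}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\alphas}{\boldsymbol{\alpha}}
\newcommand{\betas}{\boldsymbol{\beta}}
\newcommand{\gammas}{\boldsymbol{\gamma}}
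\newcommand{\HF}{\mathrm{HF}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\del}{\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{Tangle Floer homology, cobordisms with corners and excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alishahi and Eftekhary made tangle Floer homology, with coefficients in any module over any commutative $\Z/2\Z$-algebra, into a functor on the cobordisms which are stable and have product horizontal boundary. We remove both hypotheses. Their maps extend, in a unique natural way, to four-manifolds with corners whose faces are arbitrary colored balanced tangles, and the composition law holds for gluing along any union of faces. We also prove an excision theorem, which allows corners to be erased: cutting a tangle along a closed surface of any genus preserves its Floer homology in the extremal $\SpinC$ structures. This holds for all coefficients and needs no completion.
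\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction and background}
The cobordism maps of Ozsv\'ath and Szab\'o \cite{OS} have been extended to sutured manifolds and links in three ways. Juh\'asz \cite{Ju2} allows a contact manifold between the boundaries of two sutured manifolds, but works only with the hat version. Zemke \cite{Ze2} works with the full complex and with arbitrary dividing sets, but only for links. Alishahi and Eftekhary \cite{AE2} treat all balanced sutured manifolds, in the form of tangles, and all the coefficient systems of \cite{AE1} in characteristic two. Their cobordisms are subject to two restrictions: the horizontal boundary is a product, and the embedded surface is \emph{stable}. In this paper we remove both restrictions.

Throughout, $\A$ is a commutative algebra over $\F=\Z/2\Z$ and $\M$ is an $\A$-module. A \emph{pointed surface} is a closed, connected, oriented surface $S$ with a non-empty finite set $\p$ of points colored by elements of $\A$, such that the product $\la(S)$ of the colors is zero if $S$ has positive genus.

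\begin{defn}[\cite{AE2}]
An \emph{$\A$-tangle} $\T=(M,T,\la)$ consists of a compact oriented $3$-manifold $M$ without closed components, a splitting $\del M=\del^-M\amalg\del^+M$, a union $T$ of disjoint properly embedded arcs from $\del^-M$ to $\del^+M$, and a coloring $\la:\pi_0(T)\to\A$. Each component $s$ of $\del M$, oriented so that it meets $T$ positively, must be a pointed surface, and each component $M_\circ$ of $M$ must satisfy
\begin{equation}\label{eq:balanced}
\chi(\del^+M_\circ)=\chi(\del^-M_\circ)\qquad\text{and}\qquad
\sum_{s\subset\del^+M_\circ}\la(s)=\sum_{s\subset\del^-M_\circ}\la(s).
\end{equation}
\end{defn}

For each $\s\in\SpinC(M)$, taken relative to the boundary, there is a complex $\CF(\T,\s)$ over $\A$. The tangle Floer homology is $\HF^\M(\T,\s)=H_*(\CF(\T,\s)\otimes_\A\M)$. We omit $\M$ when $\M=\A$, and we omit $\s$ for the sum over all $\s$. The empty tangle is allowed, with $\HF^\M(\emptyset)=\M$.

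\subsection{Main results}

\begin{defn}\label{def:cob}
A \emph{cobordism} $\C=(W,F,\la):\T\leadsto\T'$ consists of a compact oriented $4$-manifold $W$ and a properly embedded oriented surface $F$, neither with closed components, a decomposition
\[\del(W,F)=-(M,T)\cup_{\del M}(\del_hW,\del_hF)\cup_{\del M'}(M',T'),\]
a coloring $\la:\pi_0(F)\to\A$ extending those of $\T$ and $\T'$, and a fibration of the pair $(\del_hW,\del_hF)$ over a compact $1$-manifold $B$. The fibers are required to be pointed surfaces which meet $\del F$ positively.

The cobordism is \emph{stable} if every component of $B$ is an arc joining the two ends, and every component of $F$ which is not a disk contains at least two strands of $T$ and two strands of $T'$.
\end{defn}

The stable cobordisms are those of \cite{AE2}. Definition~\ref{def:cob} covers all manifolds with corners whose faces are $\A$-tangles. Indeed, take a colored pair $(W,F)$ without closed components, and a closed surface in $\del W$ (the corners) which cuts $\del(W,F)$ into $\A$-tangles (the faces). Declare each face incoming or outgoing at will, and let $\del_hW$ be a collar of the corners. Circles are allowed in $B$ because they appear when such manifolds are glued along faces. The set $\SpinC(\C)$ is defined in Section~\ref{subsec:spinc}.

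\begin{thm}\label{thm:main}
There is a unique way to assign, for all $\A$ and $\M$, an $\A$-homomorphism
\[\f_{\C,\st}:\HF^\M(\T,\st|_M)\longrightarrow\HF^\M(\T',\st|_{M'})\]
to every cobordism $\C:\T\leadsto\T'$ and every $\st\in\SpinC(\C)$, so that the following hold.
\begin{enumerate}
\item[(a)] The map $\f_{\C,\st}$ is a diffeomorphism invariant, and is the map of \cite{AE2} when $\C$ is stable.
\item[(b)] If $\C=\C_m\circ\cdots\circ\C_1$, then
\begin{equation}\label{eq:comp}
\f_{\C_m,\st_m}\circ\cdots\circ\f_{\C_1,\st_1}=\sum_{\st|_{\C_i}=\st_i}\f_{\C,\st},
\end{equation}
where only finitely many terms are non-zero on any given class.
\item[(c)] We have $\f_{\C_1\amalg\C_2}(x\times y)=\f_{\C_1}(x)\times\f_{\C_2}(y)$ for $x\in\HF^\M(\T_1)$ and $y\in\HF(\T_2)$, in each $\SpinC$ structure. The maps commute with those induced by a homomorphism of algebras $\A\to\A'$ and a compatible homomorphism of modules $\M\to\M'$.
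\end{enumerate}
\end{thm}

Thus the functor of \cite[Theorem 1.2]{AE2} extends to all cobordisms. As in that paper, one obtains a category by letting a morphism carry a set of $\SpinC$ structures, such as the index set in \eqref{eq:comp}, and summing over it. We state everything for one $\SpinC$ structure at a time.

In particular, the product between $\del M$ and $\del M'$ may be replaced by any $\A$-tangle.

\begin{cor}\label{cor:horizontal}
Let $(W,F)$ be a colored pair without closed components, with boundary $-\T\cup-\Zc\cup\T'$, where $\Zc$ is an $\A$-tangle attached along $\del M\amalg\del M'$. Every $\SpinC$ structure on $W$ relative to the corners gives an invariant map
\[\HF(\Zc)\otimes_\A\HF^\M(\T)\longrightarrow\HF^\M(\T').\]
These maps are compatible with stacking, in the sense of Section~\ref{subsec:corners}. If $\Zc$ is a product, then $\HF(\Zc)=\A$, and the element $1$ gives the map of Theorem~\ref{thm:main}.
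\end{cor}

If $\Zc$ is connected, \eqref{eq:balanced} is automatic for it, so the only condition is that it has no closed strands.

The second theorem describes the effect of adding or erasing a corner. A closed oriented surface $S$ in the interior of $M$ is a \emph{cutting surface} for $\T$ if $T$ crosses it transversely and positively, and the result $\T|S$ of cutting along it is an $\A$-tangle. The surface may be disconnected, and need not separate. Gluing gives a map $\s\mapsto\bar\s$ from $\SpinC(M|S)$ to $\SpinC(M)$.

\begin{thm}\label{thm:excision}
Let $S$ be a cutting surface for $\T$. Suppose that $\s'\in\SpinC(M)$ satisfies $\langle c_1(\s'),[S_i]\rangle=\chi(S_i)$ for every component $S_i$ of $S$. Then for every $\M$ there is a natural isomorphism, given by cobordism maps,
\[J:\bigoplus_{\bar\s=\s'}\HF^\M(\T|S,\s)\longrightarrow\HF^\M(\T,\s').\]
\end{thm}

\subsection{Examples and applications}

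\begin{example}
Let $\T$ be obtained by gluing components of $\del^+M_1$ to components of $\del^-M_2$. In the $\SpinC$ structures of Theorem~\ref{thm:excision}, $\HF^\M(\T)$ is the homology of $\CF(\T_1)\otimes_\A\CF(\T_2)\otimes_\A\M$. Gluing along a sphere with one or two points gives the connected sum formulas for $3$-manifolds and for links. The theorem allows any genus and any number of points.
\end{example}

\begin{example}
Removing a neighborhood of the dividing set from a decorated link cobordism gives a cobordism whose fibers are spheres with two points. For this type of fiber, maps were constructed by Zemke \cite{Ze2}, and Eftekhary \cite{Ef} studied their dependence on the decoration. Theorem~\ref{thm:main} allows every fiber.
\end{example}

Section~\ref{sec:app} contains further consequences: gluing maps for sutured manifolds with coefficients in $\A$, the computation of the maps for surface bundles, duality, and a description of tangle Floer homology by closures.

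\begin{remark}
When all colors vanish, the isomorphism type in Theorem~\ref{thm:excision} is given by the decomposition theorems of Ni \cite{Ni} and Juh\'asz \cite{Ju1}. We use the latter for one explicit manifold. For closed $3$-manifolds, Heegaard Floer excision theorems were proved by Li and Ye \cite{LY} in genus at least two, and by Bagherifard \cite{Ba} in genus one with twisted coefficients; see also Lekili \cite{Le}. The idea of reducing excision to $S\times S^1$ is taken from Kronheimer and Mrowka \cite{KM}, who follow Floer. We do not compare our maps with those of \cite{Ju2} or \cite{Ze2}. As in \cite{AE2}, we work in characteristic two and on the level of homology.
\end{remark}

\subsection{Outline of the paper}
Any cobordism becomes stable when enough intervals of its horizontal boundary are declared to be incoming or outgoing product tangles. This is explained in Section~\ref{sec:back}. The problem is to show that the resulting map does not depend on the number of intervals. Section~\ref{sec:saddle} settles this for the identity cobordism of a product tangle. Section~\ref{sec:mark} shows that marking a strand induces an isomorphism. In Section~\ref{sec:cut} we use markings to decompose a cobordism along $S\times S^1$, and deduce the general case from the product case. The theorems are proved in Section~\ref{sec:inv}, and the applications are in Section~\ref{sec:app}.

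\section{Cobordisms, $\SpinC$ structures and subdivisions}\label{sec:back}

\subsection{The maps for stable cobordisms}\label{subsec:AE}
We rely on the following result.

\begin{thm}[{\cite[Theorems 1.1, 7.1 and 7.5]{AE2}}]\label{thm:AE}
For stable cobordisms there are maps $\f_{\C,\st}$ which commute with the isomorphisms induced by diffeomorphisms, are the identity for $\T\times I$, and satisfy (b) of Theorem~\ref{thm:main}.
\end{thm}

We also use some features of the construction. The complex $\CF(\T,\s)$ is free of finite rank. It is defined from an admissible diagram $(\Sigma,\alphas,\betas,\z)$ with one basepoint on each strand, and a class $\phi$ of disks or triangles is counted with weight $\la(\phi)=\prod_z\la(z)^{n_z(\phi)}$. A periodic domain $P$ has Maslov index $\langle c_1(\s),[P]\rangle$. If $\A=\F$ and all colors vanish, $\HF(\T)$ is the sutured Floer homology of the complement of $T$.

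The cobordism maps are induced by composites of $\A$-linear chain maps, associated with changes of diagram, handles and bands \cite[Sections 5 and 6]{AE2}.
\begin{itemize}
\item A $1$-handle adds a tube carrying two isotopic curves. They meet in $\theta^+$ and $\theta^-$, and the two thin bigons go from $\theta^+$ to $\theta^-$. The map is $\x\mapsto\x\times\theta^+$. The map for a $3$-handle takes the coefficient of $\theta^-$.
\item The maps for $2$-handles and bands count triangles in a triple $(\Sigma,\alphas,\betas,\gammas)$ with one vertex at a fixed generator $\Theta$ of $(\betas,\gammas)$. For a single band, the $\beta$-curve dual to the band is pushed across the basepoints of the two strands involved, creating two bigons which start at the same point. The other $\gamma$-curves are small translates of $\beta$-curves. Then $\Theta$ consists of this starting point and the top points of the other pairs.
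\end{itemize}
For a disjoint union of diagrams these complexes and maps are tensor products, and the weights commute with a change of algebra. Hence (c) of Theorem~\ref{thm:main} holds for stable cobordisms.

For a pointed surface $S$, let $\Pc_S=(S\times I,\p\times I)$. It has a diagram without curves. Its complex is therefore $\A$ in the \emph{canonical} $\SpinC$ structure, that of the vertical vector field, and zero in all others. We always identify
\begin{equation}\label{eq:product}
\HF^\M(\T\amalg\Pc_S)=\HF^\M(\T).
\end{equation}
Fiber preserving diffeomorphisms of product tangles respect this identification.

\subsection{$\SpinC$ structures}\label{subsec:spinc}
The tangent planes of the fibers determine a $\SpinC$ structure along $\del_hW$. The $\SpinC$ structures on $W$ relative to it, if there are any, form an affine space over $H^2(W,\del_hW)\cong H_2(W,M\amalg M')$. We define $\SpinC(\C)$ to be the quotient of this space by the classes of the fibers. A fiber over an arc of $B$ represents zero in this group, so for stable cobordisms this is the set defined in \cite[Section 2.3]{AE2}.

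Let $\C=\C_2\circ\C_1$ be glued along $M_1$. By the Mayer--Vietoris sequence, two elements of $\SpinC(\C)$ with the same restrictions differ by a class from $H_2(M_1)$. This gives a criterion which we use often.
\begin{itemize}
\item[($*$)] If every class in $H_2(M_1)$ is homologous in $W$ to a sum of fibers and classes in the ends, then the sum in the composition law has a single term.
\end{itemize}

\subsection{Subdivisions}
Label an endpoint of $B$ \emph{in} or \emph{out}, according as its fiber lies in $M$ or in $M'$.

\begin{defn}
A \emph{subdivision} $E$ of $\C$ is a finite set of disjoint closed intervals in the interior of $B$, each labeled in or out, such that every component of their complement is an arc whose ends have different labels. The cobordism $\C^E$ is obtained by adding the product tangles over these intervals to the incoming or outgoing end, according to the labels. We call $E$ \emph{stable} if $\C^E$ is stable.
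\end{defn}

Every component of $W$ or $F$ has boundary, and hence meets $\del_hW$. So a subdivision with at least four intervals on each component of $B$ is stable, and stable subdivisions exist.

Forgetting the relative structure over the intervals gives a map $\SpinC(\C)\to\SpinC(\C^E)$. In the cohomology sequence of the triple $(W,\del_hW,\del_hW^E)$, an interval $e$ with fiber $S$ contributes $H^1(S\times e,S\times\del e)=\Z$, whose generator maps to the class of the fiber. The forgetful map is therefore injective. Its image consists of the structures which are canonical on the new product tangles. Using \eqref{eq:product}, we define for stable $E$
\[\f_{\C,E,\st}=\f_{\C^E,\st}:\HF^\M(\T,\st|_M)\longrightarrow\HF^\M(\T',\st|_{M'}).\]

\begin{lem}\label{lem:subdiv}
The map $\f_{\C,E,\st}$ depends on $E$ only through the number of intervals on each component of $B$. If $E_i$ is a stable subdivision of $\C_i$, then $E=\bigcup E_i$ is a stable subdivision of $\C=\C_m\circ\cdots\circ\C_1$, and \eqref{eq:comp} holds for the maps defined by these subdivisions.
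\end{lem}

\begin{proof}
Two subdivisions with the same numbers differ by an isotopy of $B$, which respects labels and is fixed near $\del B$. Lift it to $(\del_hW,\del_hF)$ and extend it to $(W,F)$. The resulting diffeomorphism preserves $\st$, is the identity on $M$ and $M'$, and is fiber preserving on the product tangles. This proves the first claim.

At a point where $B_i$ is joined to $B_{i+1}$, the nearest label in $B_i$ is in, and the nearest label in $B_{i+1}$ is out. Thus $E$ is a subdivision. The cobordism $\C^E$ is the composite of the $\C_i^{E_i}$, each enlarged by identity cobordisms of product tangles. A $\SpinC$ structure on $\C^E$ restricts to all the $\st_i$ exactly when it comes from a structure on $\C$ which does so. Now apply Theorem~\ref{thm:AE}.
\end{proof}

\section{The saddle cobordism}\label{sec:saddle}

Let $S$ be a pointed surface of genus $g$, with $\p=\{p_1,\dots,p_n\}$. Let $O$ be an octagon whose sides are alternately faces and horizontal, the four faces being alternately incoming and outgoing. The \emph{saddle} is the stable cobordism
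\[(S\times O,\p\times O):\Pc_S\amalg\Pc_S\leadsto\Pc_S\amalg\Pc_S.\]
It is the identity cobordism of $\Pc_S$, subdivided by two intervals on one arc of $B$.

The group $H^2(S\times O,S\times\del_hO)\cong H^1(S)^3$ injects into the relative cohomology of the four faces. So only the $\SpinC$ structure of the product complex structure is canonical on all faces. Its map is multiplication by some $c(S)\in\A$, and the maps for the other structures vanish.

\begin{prop}\label{prop:saddle}
We have $c(S)=1$.
\end{prop}

It suffices to prove this when $p_i$ has color $u_i$ in the universal algebra
\[\A_S=\F[u_1,\dots,u_n]\quad\text{if }g=0,\qquad
\A_S=\F[u_1,\dots,u_n]/(u_1\cdots u_n)\quad\text{if }g>0.\]

\subsection{Levels and gradings}
Let $h:O\to[-1,1]$ be equal to $-1$ on the incoming faces and to $1$ on the outgoing faces, monotone on the horizontal sides, and have a single critical point, a saddle with value $0$. Let $k:S\to(-\frac12,\frac12)$ be a generic Morse function. For $|t|\le\frac12$ put
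\[M_t=\{k+h=t\}\subset S\times O,\qquad A_t=\{k\le t\},\qquad B_t=\{k\ge t\}.\]
The levels $M_{\pm1/2}$ are parallel to the ends. As $t$ increases, a critical point of $k$ of index $i$ gives an $(i+1)$-handle, and each $p_j$ gives a band. Let $v_t\in\HF(M_t)$ be the image of $1$ under the part of the saddle below $t$, and let $\epsilon_t:\HF(M_t)\to\A$ be the map of the part above $t$. We use these only for $g=0$ and $k$ a height function, when the $\SpinC$ structure is unique, or when all colors vanish, in which case we sum over $\SpinC$ structures.

A regular level $M_t$ is the union of two copies of $A_t\times I$, two copies of $B_t\times I$, and a solid torus $\sigma\times O$ for each circle $\sigma\subset k^{-1}(t)$. Each solid torus is glued to the products along four longitudinal annuli. It is described by a sphere with two curves meeting twice, and a hole in each of the four bigons. Attaching the copies of $A_t$ and $B_t$ to these holes gives the \emph{standard diagram} of $M_t$. On each sphere the holes alternate between $A_t$ and $B_t$. Let $\theta_A$ be the intersection point at which the two bigons with $A_t$-holes start, and let $\theta_B$ be the other one. Let $\theta_t$ be the generator which uses $\theta_A$ on every sphere.

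Let $G=H_1((S\setminus\p)\times O)=H_1(S\setminus\p)$, and let $m_i\in G$ be the meridian of $p_i$. The only relation among the meridians is $\sum m_i=0$. In any diagram of a level, the usual difference class of two generators lies in the first homology of the complement of the strands, and so maps to $G$. With $\deg u_i=m_i$, this gives a relative $G$-grading.

All the maps in Section~\ref{subsec:AE} are homogeneous for this grading. To see this, take two classes $\psi,\psi'$ of disks, or two classes of triangles with a vertex at $\Theta$. All attaching curves vanish in $G$. Hence the boundary of the domain $\psi-\psi'$ represents the difference class of the inputs minus that of the outputs. It also represents $\sum_z(n_z(\psi)-n_z(\psi'))m_z$, which is the required identity.

In the standard diagram, changing $\theta_B$ to $\theta_A$ at a circle $\sigma$ changes the degree by the class of $\sigma$, oriented as part of $\del A_t$.

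\subsection{Genus zero}\label{subsec:planar}
Let $S$ be a sphere, let $k$ be a height function, and place $p_1,\dots,p_n$ on one meridian in increasing order. The saddle then consists of a $1$-handle, $n$ bands and a $3$-handle.

Between the two handles, $M_t$ is $S^3$ minus four balls. They are centered at the vertices of a square in a plane, and are alternately positive and negative. The solid torus is the exterior of the square, and the copy of $O$ over the chosen meridian is the inner face. When $A_t$ contains $j$ of the points, the tangle is drawn in the plane as $j$ parallel copies of each of two opposite sides, and $n-j$ copies of each of the other two. The bands are the planar bands across the inner face.

As Heegaard surface, take the boundary of a neighborhood of the two negative balls and of a planar arc joining them outside the square. Each band is then dual to the $\beta$-curve. The configuration is symmetric under reflection in the plane, and it gives the following diagrams.

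On a round sphere, let $z_1,\dots,z_n,z_1',\dots,z_n'$ be consecutive points of the equator, with $z_i'$ antipodal to $z_i$. Let $\alpha$ be a great circle through the poles which separates the $z_i$ from the $z_i'$. For $0\le j\le n$, obtain $\beta_j$ by rotating $\alpha$ about the polar axis, through an angle in $(0,\pi)$, until it has swept over exactly those $z_i,z_i'$ with $i\le j$. Then $(\alpha,\beta_j)$ describes the level after $j$ bands. The triple for the $j$-th band is $(\alpha,\beta_{j-1},\beta_j)$, perturbed to three great circles in general position.

For each of these pairs of curves, the two swept bigons start at the same pole, say the north pole. The two unswept bigons end there. We denote the northern and southern points by $\theta_A$ and $\theta_B$. In particular, $\Theta$ is the northern point of $\beta_{j-1}\cap\beta_j$.

The triple cuts the sphere into eight triangles, of which six come from lunes and two are small triangles at the poles. The small triangles are the only regions which lie in a swept bigon for both $(\alpha,\beta_{j-1})$ and $(\beta_{j-1},\beta_j)$. They lie in unswept bigons for $(\alpha,\beta_j)$. So the northern one is the domain of a triangle class with inputs $\theta_A,\Theta$ and output $\theta_A$, and no other single region is the domain of a class with these inputs. It contains no basepoint and has a unique holomorphic representative.

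Every triangle class is obtained from this one by adding and subtracting bigons, each of which has index one and consists of two regions. A class whose eight multiplicities add up to $N$ thus has index $(N-1)/2$. Hence only single regions contribute, and each band takes $\theta_A$ to $\theta_A$.

For $(\alpha,\beta_0)$ the empty bigons are the swept ones, so $\theta_A=\theta^+$. For $(\alpha,\beta_n)$ they are the unswept ones, so $\theta_A=\theta^-$. This proves Proposition~\ref{prop:saddle} for $g=0$. It also shows that
\begin{equation}\label{eq:planar}
v_t=\theta_t\qquad\text{and}\qquad\epsilon_t(\theta_t)=1
\end{equation}
when all colors vanish and both $A_t$ and $B_t$ meet $\p$. Indeed, in that case $\theta_A$ is characterized, both in the present diagram and in the standard one, by the fact that its degree exceeds that of the other generator by the non-torsion class $\sum_{p_i\in A_t}m_i$.

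\subsection{Positive genus}
For the next two lemmas, let $\A=\F$ and let all colors vanish.

\begin{lem}\label{lem:local}
Let $Q\subset S$ be a compact subsurface, each of whose components meets $\p$, and suppose that $k(Q)$ is disjoint from $[a,b]$. Obtain $S'$, which may be disconnected, by removing $Q$ and capping each boundary circle with a disk containing one marked point. Extend $k$ over these disks with values outside $[a,b]$. Then the maps from level $a$ to level $b$ for $S$ and for $S'$ are identified, and the generators of the standard diagrams correspond.
\end{lem}

\begin{proof}
Between the two levels, the part over $Q$ is the identity cobordism of two copies of $Q\times I$. Take the diagrams and triples which compute the map for $S'$. Remove small disks about the basepoints belonging to the caps, and glue in two copies of $Q$. The resulting diagrams and triples compute the map for $S$. The modified regions contain basepoints both before and after, so no domain of non-zero weight enters them. Admissibility and all counts are unchanged.
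\end{proof}

Call a regular level $t$ \emph{good} if all components of $A_t$ and $B_t$ meet $\p$. Every region of the standard diagram then contains a basepoint, so its generators form a basis of $\HF(M_t)$.

\begin{lem}\label{lem:pants}
Let $a<b$ be good levels. Suppose that $k^{-1}[a,b]$ contains no point of $\p$ and exactly one critical point, of index one. Then the map from level $a$ to level $b$ takes $\theta_a$ to $\theta_b$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:local} with $Q$ the complement of a neighborhood of $k^{-1}[a,b]$, and put one extremum in each cap. The annuli in $k^{-1}[a,b]$ give components on which the map is the identity. We may therefore assume that $S$ is a sphere with three points, and that $A_a$ and $B_b$ are unions of disks, each containing one point and one extremum.

Apply Lemma~\ref{lem:local} to $[-\frac12,a]$, with $Q$ a slightly smaller copy of $B_a$. Then $S'$ is a union of spheres with height functions, and \eqref{eq:planar} gives $v_a=\theta_a$. The same argument on $[b,\frac12]$ gives $\epsilon_b(\theta_b)=1$. Since $c(S)$ does not depend on $k$, the genus zero case also gives $\epsilon_b(v_b)=1$.

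Now $v_b$ and $\epsilon_b$ are homogeneous, so $v_b$ and $\theta_b$ have the same degree. The one or two circles of $k^{-1}(b)$ are independent in $G\cong\Z^2$, so distinct generators at level $b$ have distinct degrees. Hence $v_b=\theta_b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:saddle} for $g>0$]
First let $n\ge2$, and set all colors to zero. Choose $k$ with one minimum and one maximum, so that $p_1,\dots,p_{n-1}$ lie below all critical points of index one and $p_n$ lies above them. Let $a$ and $b$ be levels just below and just above all these critical points. The regular levels in $[a,b]$ are good, since $A_t$ and $B_t$ are connected.

Lemma~\ref{lem:local} and \eqref{eq:planar} give $v_a=\theta_a$ and $\epsilon_b(\theta_b)=1$. Repeated use of Lemma~\ref{lem:pants} gives $v_b=\theta_b$. Thus $c(S)\in\A_S$ has constant term $1$. It is homogeneous, and the only monomials of degree zero in $G$ are the powers of $u_1\cdots u_n$. Since $u_1\cdots u_n=0$, we get $c(S)=1$.

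If $n=1$, add a second point with color $1$, for which the constant is $1$ by the previous case. Basepoints of color $1$ do not affect any weight. Deleting them turns each diagram and triple into the corresponding one for $n=1$, with one exception. The triple of the second band turns into a triple in which $\gammas$ is a small translate of $\betas$ and $\Theta$ is the top generator. This triple gives the change of diagram isomorphism, so the two constants agree.
\end{proof}

\section{Marked points and quasi-stabilization}\label{sec:mark}

Let $p$ be an interior point of a strand of color $u$. To \emph{mark} $\T$ at $p$, take a short subarc about $p$, remove small balls about its ends, reverse its orientation and give it a new color $U$. The result is an $\A[U]$-tangle $\T_p$. This is the operation by which \cite{AE2} turns links into tangles.

We may similarly mark a pair $(W,F)$ along a strip or a half-disk in $F$ which meets the ends in short arcs. We remove neighborhoods of its remaining edges, reverse its orientation and color it $U$. The new fibers are spheres with two points. Marking does not change $H^2(M,\del M)$ or $H^2(W,\del_hW)$, and we identify $\SpinC$ structures which agree away from the modification.

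Let $\Qc:\T\leadsto\T_p$ be $\T\times I$, marked along a half-disk at the outgoing end. Give it the stable subdivision consisting of one incoming interval on the new arc of $B$. We have $\SpinC(\Qc)=\SpinC(M)$. Composing the map induced by $\M\subset\M[U]$ with the map of $\Qc$ gives
\[q:\HF^\M(\T,\s)\longrightarrow\HF^{\M[U]}(\T_p,\s).\]

\begin{prop}\label{prop:mark}
The map $q$ is an isomorphism.
\end{prop}

The complex in the proof is a quasi-stabilization in the sense of Manolescu--Ozsv\'ath \cite{MO} and Zemke \cite{Ze1}; compare also the stabilization formula of \cite{AE1}. For links, quasi-stabilization maps are treated as cobordism maps in \cite{Ze2}.

\begin{proof}
The extra incoming tangle of $\Qc$ is the unknot in $S^3$ with one marking. The subdivided cobordism is obtained from $\T\times I$ by removing a $4$-ball centered on $T\times I$, and marking along a strip from there to the outgoing end. It therefore consists of a $1$-handle joining $\T$ to the unknot, and a band running once over this handle between the strands of color $u$.

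Take a diagram $(\Sigma,\alphas,\betas,\z)$ for $\T$, admissible in the stronger sense used in \cite[Section 5.1]{AE2}. Let $z$ be the basepoint of the strand through $p$, let $\gammas$ be a small translate of $\betas$, and let $C$ be the complex of $(\Sigma,\alphas,\gammas,\z)$. Form the connected sum of $(\Sigma,\alphas,\betas,\gammas)$ at $z$ with the triple $(\alpha,\beta_0,\beta_1)$ of Section~\ref{subsec:planar}, for $n=2$, at $z_2$. The new basepoints are $z_1$ and $z_1'$, of color $u$, and $w=z_2'$, of color $U$. The first two attaching sets give the diagram of the $1$-handle, the first and third describe $\T_p$, and the triple is that of the band. Write $\theta^+=\theta_A$ and $\theta^-=\theta_B$.

We compare this with the \emph{reference placement} of the basepoints, in which $z_1$ is moved to $\Sigma$, next to the neck, and $z_1'$ is moved next to $w$. The moduli spaces are the same. The exponent of $u$ in the actual weight of a class exceeds that in its reference weight by
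\[\delta=n_{z_1}+n_{z_1'}-n_{z_2}-n_w.\]
This quantity vanishes on every hemisphere and on the small northern triangle, and equals $1$ on the bigons from $\theta^+$ to $\theta^-$ for $(\alpha,\beta_1)$. In particular it vanishes on periodic domains, so admissibility is the same for the two placements. For disks in the diagram of $\T_p$, it is $0$ from $\theta^\pm$ to $\theta^\pm$, it is $1$ from $\theta^+$ to $\theta^-$, and it is $-1$ from $\theta^-$ to $\theta^+$. For triangles with both inputs at $\theta^+$, it is $0$ or $1$ according as the output is $\theta^+$ or $\theta^-$.

For the reference placement and long necks, \cite[Proposition 5.2, Theorem 5.5 and the proof of Theorem 5.4]{AE2} give the following. The components of the differential which preserve $\theta^\pm$ equal the differential of $C$. The component from $\theta^+$ to $\theta^-$ vanishes. The triangle map takes $\x\times\theta^+$ to $\Phi(\x)\times\theta^+$, where $\Phi$ is the change of diagram map from $\betas$ to $\gammas$. By the values of $\delta$, all three statements hold for the actual placement as well.

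It remains to consider a class of index one from $\theta^-$ to $\theta^+$. Let $\phi$ be its part on $\Sigma$. By \cite[Proposition 5.1]{AE2},
\[1=\mu(\phi)+2n_w-1.\]
Suppose that the class contributes and that $n_w\ge1$. Its weight is $u^{n_w-1}U^{n_w}\la(\phi)$, so $\la(\phi)\ne0$. By the same proposition, $\phi$ has a broken holomorphic representative. Degenerations of non-positive index cover a boundary component of positive genus and have weight zero. Hence $\mu(\phi)\ge0$, with equality only if $\phi$ is constant. It follows that $n_w=1$, that $\phi$ is constant, and that the class is the bigon containing $w$. We conclude that
\[\CF(\T_p,\s)=\mathrm{Cone}\big(U+X:C[U]\theta^-\longrightarrow C[U]\theta^+\big),\]
where $X$ is an endomorphism of $C$.

Put $C'=C\otimes_\A\M$. Up to $\Phi$, the map $q$ is induced by the inclusion of $C'\theta^+$. The quotient complex is the cone of $U+X:C'[U]\to C'[U]/C'$. This map is bijective, by induction on the degree in $U$, so the quotient is acyclic.
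\end{proof}

For a finite set $\p$ of points, with one new variable for each, we use the same notation $\Qc$ and $q$, and write $\M[U]$ for the polynomials in all the new variables. Then $q$ is a composite of the above isomorphisms.

\section{Cutting a tangle along a surface}\label{sec:cut}

Let $S$ be a connected cutting surface for $\T$, with $\p=S\cap T$, and fix a collar $S\times[-1,1]$ in which $T$ is a product. In $\T\times I$, declare the copy of this collar at the incoming end, respectively at the outgoing end, to be horizontal. We obtain cobordisms
\[\Jc:\T|S\leadsto\T\qquad\text{and}\qquad\Kc:\T\leadsto\T|S.\]
Subdivide each by a single interval on the new arc of $B$, outgoing for $\Jc$ and incoming for $\Kc$. These subdivisions are stable, since the surfaces are unions of disks. Restriction identifies $\SpinC(\Jc)$ and $\SpinC(\Kc)$ with $\SpinC(M|S)$, so we have maps
\[J_\s:\HF^\M(\T|S,\s)\to\HF^\M(\T,\bar\s),\qquad K_\s:\HF^\M(\T,\bar\s)\to\HF^\M(\T|S,\s).\]
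The composite $\Jc\circ\Kc$ is $\T\times I$ with $S\times D^2$ removed from its interior. It has two intervals on the new circle of $B$.

\subsection{The model on $S\times S^1$}
Work over $R=\A_S[U_1,\dots,U_n]$. Let $\Yc$ be the pair $(S\times S^1,\p\times S^1)$, marked once on each circle. Then $\Pc'=\Yc|S$ is $\Pc_S$, marked once on each strand. We give $\Pc'$ the canonical $\SpinC$ structure, and $\Yc$ the structure obtained from it by gluing. The first Chern class of the latter takes the value $\chi(S)$ on $S$, and zero on the tori $\gamma\times S^1$ with $\gamma\subset S\setminus\p$. In this subsection the Floer homologies of $\Pc'$ and $\Yc$ are taken in these structures. Denote the two cobordisms between them by $\Jc_0,\Kc_0$, and their maps by $J_0,K_0$.

Let $\Dc:\emptyset\leadsto\Yc$ be $(S\times D^2,\p\times D^2)$, marked along a half-disk in each disk. Subdivide it by one incoming interval on each arc of $B$, and give it the $\SpinC$ structure with $\langle c_1,[S]\rangle=\chi(S)$. Let $e\in\HF(\Yc)$ be the image of $1$ under its map.

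\begin{lem}\label{lem:model}
We have $e=J_0(q(1))$, where $1\in\HF(\Pc_S)=\A_S$.
\end{lem}

\begin{proof}
After subdivision, $\Kc_0\circ\Dc$ is the same stable cobordism as $\Qc:\Pc_S\leadsto\Pc'$. Hence
\begin{equation}\label{eq:Ke}
K_0(e)=q(1).
\end{equation}

Next consider $\Kc_0\circ\Jc_0\circ\Qc$ with its subdivision, and retract the half-disks towards the outgoing end. We obtain the product of $S$ with an annulus, followed by $\Qc$. The annulus has one incoming and one outgoing face on each boundary circle, so this product is a composite of two saddles. By Proposition~\ref{prop:saddle} and ($*$), its map is $1$ for the $\SpinC$ structure of the product complex structure, and zero for all others. The composition law now gives $K_0J_0q=q$. By Proposition~\ref{prop:mark},
\begin{equation}\label{eq:KJ}
K_0J_0=\Id\quad\text{on }\HF^{\M[U]}(\Pc'),\text{ for every $\A_S$-module }\M.
\end{equation}
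It now suffices to show that $J_0:\HF(\Pc')\to\HF(\Yc)$ is surjective. For then $e=J_0(y)$, and \eqref{eq:Ke} and \eqref{eq:KJ} give $y=q(1)$.

Suppose first that $(g,n)=(0,1)$. Then $\Yc$ has a diagram on a torus, with two isotopic curves meeting twice. The basepoint of color $U_1$ lies in one bigon, and that of color $u_1$ lies in the annulus. The sphere $S$ is represented by the annulus plus twice the empty bigon. This domain has index $2$, so the two generators represent our $\SpinC$ structure. Non-zero periodic domains of index zero have both signs, so the diagram is admissible. Thus $\HF(\Yc)=R/(1+U_1)$, which is indecomposable. By \eqref{eq:KJ} the image of $J_0$ is a non-zero summand, so $J_0$ is surjective.

Now let $(g,n)\ne(0,1)$. Let $\Fbar$ be an algebraic closure of $\F$, and let $V\subset\Fbar^{2n}$ be the set of homomorphisms $R\to\Fbar$. A point $\xi\in V$ gives an $R$-module $\Fbar_\xi$. Let $N$ be the cone of a chain map over $R$ which induces $J_0$, and put
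\[d(\xi)=\dim H_*(N\otimes_R\Fbar_\xi).\]
The set where $d=0$ is Zariski open, since it is defined by a lower bound on the rank of a matrix. We show that it is all of $V$.

Apply \eqref{eq:KJ} with $\M=\Fbar$, on which $u_i$ acts by $\xi(u_i)$. Divide successively by the regular sequence $U_i-\xi(U_i)$. By the five lemma, $K_0J_0$ is an isomorphism with coefficients in $\Fbar_\xi$. So $J_0$ is injective with these coefficients, and
\begin{equation}\label{eq:d}
d(\xi)=\dim\HF^{\Fbar_\xi}(\Yc)-\dim\HF^{\Fbar_\xi}(\Pc').
\end{equation}

At $\xi=0$ these are sutured Floer homology groups. Juh\'asz \cite[Theorem 1.3]{Ju1} proved that if a decomposing surface has no closed components and its boundary lies in the sutures, then the sutured Floer homology of the decomposed manifold is the sum of the summands of the original one in the outer relative $\SpinC$ structures. A structure is outer if it has a representative which is nowhere the negative normal of the surface. The relative structures over our structure on $\Yc$ are all outer for $S$. Indeed, one of them is obtained by gluing, and the others differ from it by meridians of strands, which can be taken disjoint from $S$. On the other hand, in the diagram for $\Pc'$ from Section~\ref{sec:mark}, all generators lie in the canonical structure. So \eqref{eq:d} gives $d(0)\le0$, that is, $d(0)=0$.

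Next, choose integers $\lambda,a_i,b_i$ with
\[a_i+b_i=2\lambda\qquad\text{and}\qquad\textstyle\sum_ia_i=\lambda\chi(S).\]
Count intersections with the strands of colors $u_i$ and $U_i$ with multiplicities $a_i$ and $b_i$. For both $\Yc$ and $\Pc'$, the second homology is generated by copies of $S$, the boundary spheres of the markings and, in the case of $\Yc$, the tori $\gamma\times S^1$. On each of these, the resulting intersection number is $\lambda$ times the value of $c_1$. Hence, for a disk $\phi$ from $\x$ to $\y$, the correspondingly weighted sum of its basepoint multiplicities has the form $\lambda\mu(\phi)+r(\x)-r(\y)$, for an integer function $r$ on the generators. For $\tau\in\Fbar^\times$, the substitution
\[(u_i,U_i)\longmapsto(\tau^{a_i}u_i,\tau^{b_i}U_i)\]
therefore conjugates the differential by a diagonal matrix and multiplies it by $\tau^\lambda$. By \eqref{eq:d}, $d$ is constant along the orbits of this action on $V$.

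Given $\xi$, we choose the action so that every non-zero coordinate of $\xi$ has positive exponent. If $g=0$ and $n\ge2$, take $\lambda=n$, $a_i=2$ and $b_i=2n-2$. If $g>0$, some $\xi(u_i)$ vanishes, say $\xi(u_1)$. Take $\lambda=1$, $a_i=1$ for $i\ge2$, and $a_1=\chi(S)-n+1\le0$; then all $b_i$ are positive. In both cases the origin is in the closure of the orbit of $\xi$. The orbit meets the open set $\{d=0\}$, and so $d(\xi)=0$.

Thus $N$ is contractible modulo every maximal ideal of $R$. A lift $H$ of a contraction makes $\del H+H\del$ invertible over the local ring, so every localization of $N$ is acyclic. Hence $N$ is acyclic, and $J_0$ is an isomorphism.
\end{proof}

\subsection{The general case}
We return to an arbitrary $\A$-tangle $\T$ with a connected cutting surface $S$.

\begin{prop}\label{prop:cut}
Suppose that $\langle c_1(\s'),[S]\rangle=\chi(S)$. Then every $x\in\HF^\M(\T,\s')$ is a finite sum of classes of the form $J_\s K_\s(x)$ with $\bar\s=\s'$.
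\end{prop}

\begin{proof}
Remove a neighborhood $S\times D^2$ of $S\times\{\frac12\}$ from $\T\times I$. Mark the result along the vertical strips which run from the circles $p_i\times S^1$ to the outgoing end. This gives a stable cobordism $\Vc:\T\amalg\Yc\leadsto\T_\p$. We can fill in $\Yc$ by $S\times D^2$ or by the product of $S$ with an annulus. After retracting the half-disks, we obtain diffeomorphisms of subdivided cobordisms
\[\Vc\circ(\Id\amalg\Dc)\cong\Qc\qquad\text{and}\qquad
\Vc\circ\big(\Id\amalg(\Jc_0\circ\Qc)\big)\cong\Qc\circ\Jc\circ\Kc.\]
In the second one, the incoming end $\Pc_S$ of $\Jc_0\circ\Qc$ corresponds to the interval of $\Kc$.

The $\SpinC$ structure on $\Qc$ determined by $\s'$ restricts to some $\st$ on $\Vc$. By the hypothesis on $\s'$, it restricts to the chosen structure on $\Dc$. It is the only structure on $\Qc$ which extends $\s'$. Change coefficients from $R$ to $\A[U]$. The first diffeomorphism and Lemma~\ref{lem:model} give
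\[q(x)=\f_{\Vc,\st}(x\times e)=\f_{\Vc,\st}\big(x\times J_0q(1)\big).\]
By the second diffeomorphism and the composition law, the right side is a finite sum of values at $x$ of maps of $\Qc\circ\Jc\circ\Kc$, in $\SpinC$ structures extending $\s'$. By ($*$), each such value has the form $qJ_\s K_\s(x)$. The claim follows because $q$ is injective.
\end{proof}

\begin{cor}\label{cor:zigzag}
Let $E$ be the subdivision of $\T\times I$ which has two intervals on one arc of $B$ and none on the others. Then $\f_{\T\times I,E,\s'}$ is the identity for every $\s'\in\SpinC(M)$.
\end{cor}

\begin{proof}
Denote this map by $Z$. The arc corresponds to a component of $\del M$. Let $S$ be a parallel copy of that component, so that $\T|S=\T\amalg\Pc_S$. Every $\s'$ satisfies $\langle c_1(\s'),[S]\rangle=\chi(S)$.

The composite $K_\s Z$ is the map of $\Kc$ with two further intervals on the given arc. By Lemma~\ref{lem:subdiv}, we may slide these intervals to the outgoing end. There the arc ends on the component $\Pc_S$, so they form a saddle. Proposition~\ref{prop:saddle} gives $K_\s Z=K_\s$ for all $\s$. Applying Proposition~\ref{prop:cut} to $Z(x)-x$, we find that $Z(x)=x$.
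\end{proof}

\section{The cobordism map and its invariance}\label{sec:inv}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $E$ be a stable subdivision of $\C$, and obtain $E'$ by adding two adjacent intervals. Then $\C^{E'}$ is diffeomorphic to $\C^E$ followed by a subdivided identity cobordism as in Corollary~\ref{cor:zigzag}. Hence $\f_{\C,E',\st}=\f_{\C,E,\st}$.

The parity of the number of intervals on a component of $B$ is the same for all subdivisions. So any two stable subdivisions can be enlarged in this way until they have the same numbers of intervals. By Lemma~\ref{lem:subdiv}, the map
\[\f_{\C,\st}:=\f_{\C,E,\st}\]
is independent of the stable subdivision $E$.

A diffeomorphism carries stable subdivisions to stable subdivisions, and for stable $\C$ we may take $E=\emptyset$. This proves (a). Property (b) is the second part of Lemma~\ref{lem:subdiv}, and (c) follows from the stable case.

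For uniqueness, let $\f'$ be another assignment satisfying (a)--(c). The product of $S$ with a half-disk gives cobordisms $\emptyset\leadsto\Pc_S$ and $\Pc_S\leadsto\emptyset$. Over $\A_S$, the assignment $\f'$ associates with them elements $a,b\in\A_S$. Attaching these two cobordisms to one incoming and one outgoing face of the saddle gives the identity of $\Pc_S$, so $ab=1$. The only unit of $\A_S$ is $1$. This is clear for $g=0$. For $g>0$, a unit is congruent to $1$ modulo each $u_i$, and $\bigcap_i(u_i)=0$. Thus $a=b=1$, and by (c) the same holds over every algebra. Any $\C$ is recovered from a stable $\C^E$ by attaching these cobordisms to the extra product tangles. By (a)--(c) and ($*$), we get $\f'_{\C,\st}=\f_{\C^E,\st}=\f_{\C,\st}$. \qed

\subsection{Proof of Theorem~\ref{thm:excision}}
We first record two operations which do not change the maps.

\begin{lem}\label{lem:faces}
Let $\C$ be a cobordism.
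\begin{enumerate}
\item[(i)] Adding the product tangle over an interval in the interior of $B$ to either end does not change the maps, under the identification \eqref{eq:product}.
\item[(ii)] Suppose that the cobordism $\C'$ is obtained from $\C$ by gluing together, fiber by fiber, the parts of $\del_hW$ over two disjoint intervals in the interior of $B$. Then $\f_{\C',\st'}=\f_{\C,\st}$ if $\st'$ is obtained from $\st$ by gluing, and $\f_{\C',\st'}=0$ if $\st'$ is not of this form.
\end{enumerate}
\end{lem}

\begin{proof}
A stable subdivision of the new cobordism in (i), together with the given interval, is a stable subdivision of $\C$. Both give the same stable cobordism, which proves (i).

By (i), the product of $S$ with a disk induces the identity of $\M$ in the canonical $\SpinC$ structure, whichever intervals are chosen as faces. Indeed, one choice gives the identity cobordism of $\Pc_S$.

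For (ii), add both intervals to the outgoing end. Then $\C'$ is obtained by composing with the product of $S$ and a disk with two incoming faces. By ($*$) the composition law has one term. It vanishes unless $\st'$ is canonical on the two product tangles, and in that case it equals $\f_{\C,\st}$.
\end{proof}

Suppose that $S$ is connected. The cobordism $\Kc\circ\Jc$ is obtained from the identity cobordism of $\T|S$ as in Lemma~\ref{lem:faces}(ii), using one interval on each of the two arcs which come from $S$. So for each $\s\in\SpinC(M|S)$ it has one $\SpinC$ structure which restricts to $\s$ on both ends and induces the identity, and all its other maps vanish. By \eqref{eq:comp}, the composite $K_{\s_2}J_{\s_1}$ is the identity if $\s_1=\s_2$, and zero otherwise. Hence $J=\sum_{\bar\s=\s'}J_\s$ is injective. It is surjective by Proposition~\ref{prop:cut}.

If $S$ is disconnected, we cut along one component at a time. The intermediate objects are $\A$-tangles, because regluing a component of $S$ removes equal terms from the two sides of \eqref{eq:balanced}. We denote the composite cobordism and the composite isomorphism again by $\Jc$ and $J$. \qed

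\section{Applications and special cases}\label{sec:app}

\subsection{Horizontal boundaries and corners}\label{subsec:corners}
Let $\C:\T\leadsto\T'$ be a cobordism, and let $S$ be a cutting surface for $\T$. Introducing a corner along $S$ gives the cobordism $\widetilde\C=\C\circ\Jc$ from $\T|S$ to $\T'$. Therefore
\begin{equation}\label{eq:erase}
\f_{\C,\st}\circ J_\s=\sum\f_{\widetilde\C,\tilde\st},
\end{equation}
where $\tilde\st$ runs over the lifts of $\st$ which restrict to $\s$. By Theorem~\ref{thm:excision}, the maps of $\widetilde\C$ determine those of $\C$ in the $\SpinC$ structures which are extremal on $S$.

\begin{proof}[Proof of Corollary~\ref{cor:horizontal}]
Thicken the corners to obtain a cobordism $\C:\T\amalg\Zc\leadsto\T'$, and send $\zeta\otimes x$ to $\f_{\C,\st}(x\times\zeta)$. The statement about products is Lemma~\ref{lem:faces}(i).

Stacking two such manifolds gives a cobordism $\widetilde\C:\T\amalg\Zc_1\amalg\Zc_2\leadsto\T''$. By Theorem~\ref{thm:main},
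\[\f_{\C_2,\st_2}\big(\f_{\C_1,\st_1}(x\times\zeta_1)\times\zeta_2\big)
=\sum_{\tilde\st|_{\C_i}=\st_i}\f_{\widetilde\C,\tilde\st}(x\times\zeta_1\times\zeta_2).\]
If neither the manifold nor the strands of $\Zc_1\cup\Zc_2$ have closed components, the corner between $\Zc_1$ and $\Zc_2$ can be erased. Then \eqref{eq:erase} expresses the maps defined by the class $J(\zeta_1\times\zeta_2)\in\HF(\Zc_1\cup\Zc_2)$ as sums of the same terms $\f_{\widetilde\C,\tilde\st}(x\times\zeta_1\times\zeta_2)$.
\end{proof}

The corollary applies to sutured manifolds whose boundaries have different topology. Let $W_0$ be a $4$-manifold with $\del W_0=-X\cup-Z\cup X'$ and without closed components. Here $X$, $X'$ and $Z$ are balanced sutured manifolds, and $Z$ is attached along $\del X\amalg\del X'$ with matching sutures. Attach a $2$-handle to $W_0$ along each suture, with the surface framing, and let $F$ be the union of the cocores. The new boundary is the union of the tangles associated with $X$, $Z$ and $X'$. For every coloring of the sutures which makes these three into $\A$-tangles, we obtain maps
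\[\HF(Z)\otimes_\A\HF^\M(X)\longrightarrow\HF^\M(X').\]
Taking $W_0=(X\cup Z)\times I$ gives gluing maps with values in $\HF^\M(X\cup Z)$. When all colors vanish, maps of this form were constructed by Zarev \cite{Za}, and, with a contact structure in place of a class in $\HF(Z)$, by Juh\'asz \cite{Ju2}.

\subsection{Surface bundles}
Let $(W,F)$ be a bundle of pointed surfaces over a compact, connected, oriented surface $\Omega$ with non-empty boundary. Choose any disjoint intervals in $\del\Omega$ as incoming or outgoing faces. Then the map $\M\to\M$ is the identity for the $\SpinC$ structure defined by the tangent planes of the fibers, and zero for all others. To see this, cut $\Omega$ into a disk along arcs ending on the horizontal boundary, and apply Lemma~\ref{lem:faces}.

For example, take a trivial bundle over a surface $\Omega$ of positive genus with one boundary circle, one incoming face and one outgoing face. This cobordism has product horizontal boundary and is not stable, and it induces an isomorphism.

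\subsection{Duality}
Let $\A=\M$ be a field. Regard $\T\times I$ as a cobordism $\T\amalg-\T\leadsto\emptyset$, and also as a cobordism $\emptyset\leadsto-\T\amalg\T$. For each $\s$ we obtain a pairing $\HF(\T,\s)\otimes\HF(-\T,\s)\to\A$ and a copairing. Gluing the two cobordisms along one end gives an identity cobordism, with a single term in \eqref{eq:comp}. So the pairing is perfect. Gluing them to the two ends of a cobordism $\C$ shows in the same way that exchanging the roles of its ends replaces $\f_{\C,\st}$ by its adjoint. For the maps of \cite{Ju2}, the corresponding result is due to Juh\'asz and Zemke \cite{JZ}.

\subsection{Closures}
Suppose that there is a diffeomorphism from $\del^+M$ to $\del^-M$ which respects orientations, points and colors. Gluing by it gives a colored link $L$ in a closed $3$-manifold $Y$, which contains the image $S$ of $\del M$. Mark $L$ at a set $\p$ which is disjoint from $S$ and meets every component of $L$. Cutting the marked link $(Y,L)_\p$ along $S$ gives $\T_\p$. Proposition~\ref{prop:mark} and Theorem~\ref{thm:excision} therefore give an isomorphism of $\A$-modules
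\[\HF^\M(\T)\cong\bigoplus_{\s}\HF^{\M[U]}\big((Y,L)_\p,\s\big),\]
where $\s$ runs over the structures with $\langle c_1(\s),[S_i]\rangle=\chi(S_i)$ for every component $S_i$ of $S$. The right side is a summand of the minus link Floer homology of $(Y,L)$. It is thus independent of the gluing diffeomorphism, and the tangle Floer homology of $\T$ can be computed from any such closure, in the manner of \cite{KM}.

\end{document}
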